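# A short proof of convergence to the conditionally invariant measure for interval maps with holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruin, Demers and Melbourne proved that Hölder densities, conditioned on avoiding a hole, converge exponentially fast to an absolutely continuous conditionally invariant measure. Their theorem covers piecewise expanding maps and Collet-Eckmann maps with singularities, and its proof builds a Young tower for each hole. We give a proof in which no such tower is built. For Collet-Eckmann maps we use one tower of the closed system, with a norm that pays in advance for the cuts made by the hole. No condition on the position of the hole is needed. For expanding maps we use neither a tower nor spectral theory.

## 1 Introduction

A map with a hole loses mass at every step. One wants to know how fast the mass escapes and how the surviving mass is distributed. Let $T$ be a self-map of $X=[0,1]$, let $H\subset X$ be the hole, and put $I=X\setminus H$. The candidates for a limiting distribution are the *conditionally invariant* probability measures on $I$, those with $\mu(T^{-1}A)=\lambda\mu(A)$ for all Borel $A\subset I$. An absolutely continuous one is called an *a.c.c.i.m.*

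The subject began with expanding Markov maps [PY]. The Markov assumption was removed for interval maps whose potential has bounded variation in [BC, LM], and towers with holes were introduced in [D]. Bruin, Demers and Melbourne [BDM] proved exponential convergence of Hölder densities to an a.c.c.i.m. for

1. piecewise $C^{1+\alpha}$ expanding maps ([BDM, Theorem 2.10]), and
2. multimodal Collet-Eckmann maps with singularities ([BDM, Theorem 2.12]).

In the second case they reopen the inducing construction of [DHL], insert cuts at $\partial H$, and rederive the tail estimates under conditions on the position of $H$. Demers and Todd [DT1] later dispensed with such conditions for $C^3$ maps with negative Schwarzian derivative, a class without singularities. They use a Hofbauer extension cut at the hole, an induced map on that extension, and a Young tower over the induced map.

The purpose of this paper is to prove both convergence theorems directly. The small hole limit [BDM, Theorem 2.14] follows at once. The results of [BDM] on invariant measures and equilibrium states are separate and are not reproved here.

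For Collet-Eckmann maps, the main observation is that an interval with $r$ steps left before its return will be cut at most $2Lr$ times by a hole with $L$ components. Writing this allowance into the norm gives a one-step Lasota-Yorke inequality for all such holes simultaneously. A power of the open operator is then close in norm to a rank one projection. We import only two dynamical results, [DHL, Theorem 1] and [Y, Theorem 1], both about systems without holes. For expanding maps, we show that the oscillation of a ratio of two densities contracts.

Several ingredients have earlier sources. Variation estimates for countably many branches go back to Rychlik [R]. The work closest in method is [DT2], which uses a weighted variation norm on a tower for a class of unimodal maps with holes. Treating a hole as a perturbation in a weak norm is the idea of [KL], and Section 3.3 is an elementary special case, in the spirit of [GNS]. In Section 4.2, the count of short pieces comes from [D] and the monotone ratios from [LM]. The contraction there is Doeblin's argument with a memory term, as in [BFG].

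**Remark 1.1.** The towers in [BDM] depend on $H$ because the Lipschitz norm used there requires the hole to be a union of Markov elements. A variation norm has no such requirement.

Section 2 states the results. Section 3 treats the tower, and Section 4 proves the theorems.

## 2 Setting and Statement of Results

### 2.1 Transfer Operator

Throughout, $m$ is Lebesgue measure, $T$ has finitely many monotone branches, and $H$ is a finite union of open intervals. Put $I^n=\bigcap_{i=0}^nT^{-i}I$ and $I^\infty=\bigcap_nI^n$. The closed and open transfer operators are
$$\mathcal Lf(x)=\sum_{Ty=x}\frac{f(y)}{|T'(y)|},\qquad Pf=1_I\,\mathcal L(1_If).$$
Both are positive contractions of $L^1$, and $\int P^nf\,dm=\int_{I^n}f\,dm$ for $n\ge1$. A probability density $\varphi$ defines an a.c.c.i.m. with eigenvalue $\lambda>0$ exactly when $P\varphi=\lambda\varphi$.

We write $\|v\|_{BV}=\operatorname{var}v+\sup|v|$, which is a submultiplicative norm. Suprema, oscillations and variations are essential ones. The letter $C$ denotes constants that may change from line to line.

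**Definition 2.1.** The pair $(T,H)$ has the *convergence property* if there are $\lambda\in(0,1]$, a probability density $\varphi$ with $P\varphi=\lambda\varphi$, and a probability measure $\eta$ with $\eta(I^\infty)=1$, such that the following holds. For each $\bar\alpha\in(0,1]$ there is $\sigma<1$ such that every $f\in C^{\bar\alpha}(I)$ with $\eta(f)>0$ satisfies
$$\lim_{n\to\infty}\frac1n\log\int_{I^n}f\,dm=\log\lambda,\qquad
\left|\frac{P^nf}{|P^nf|_1}-\varphi\right|_1\le 4\,\frac{|f|_{C^{\bar\alpha}}}{\eta(f)}\,\sigma^n. \tag{2.1}$$

In particular, (2.1) holds on the class $\mathcal G=\{f\in C^{\bar\alpha}(I):f>0\text{ on }I^\infty\}$ of [BDM]. Being a limit, $\varphi$ is the only density with this property.

**Remark 2.2.** In [BDM] the bound is printed as $C_T|f|_{C^{\bar\alpha}}\sigma^n$. The left side is unchanged when $f$ is multiplied by a positive constant, so some normalization has to be understood. Ours amounts to $\eta(f)=1$.

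### 2.2 Piecewise Expanding Maps of the Interval

Suppose that $T$ is $C^{1+\alpha}$ on each branch, with $0<\alpha\le1$ and $|T'|\ge\tau>2$. Let $C_3$ be the usual distortion constant: on each branch of each $T^n$,
$$\left|\frac{(T^n)'(x)}{(T^n)'(y)}-1\right|\le C_3|T^nx-T^ny|^\alpha .$$

**Introduction of Holes.** Removing $H$ from the branches of $T$ leaves a partition $\mathcal Q$ of $I$, up to finitely many points, into open intervals of monotonicity. Let $\gamma$ be their least length. The hypotheses are those of [BDM].

**(H2)** For some $\beta$ with $\max\{2/\tau,\tau^{-\alpha}\}<\beta<1$,
$$m(H)\le\frac{\gamma^2(1-\beta)(\tau-2/\beta)}{1+C_3}.$$

**(T1)** For each $J\in\mathcal Q$ there is $n\ge1$ such that $T^n(J\cap I^n)=I$ up to finitely many points.

**Theorem 2.3.** *Under (H2) and (T1), the pair $(T,H)$ has the convergence property.*

### 2.3 Collet-Eckmann Maps with Singularities

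Now let $T$ be a $C^2$ local diffeomorphism off a finite set $\mathrm{Crit}$, at whose points it may be discontinuous. On each side of $c\in\mathrm{Crit}$ the map is non-degenerate of some order $\ell_c>0$, in the sense of [DHL, Section 1.2]. This implies that for some $s\in(0,1]$,
$$|T'(x)|\le C\operatorname{dist}(x,\mathrm{Crit})^{s-1},\qquad |T''(x)|\le C\operatorname{dist}(x,\mathrm{Crit})^{-2}. \tag{2.2}$$

Let $B_\delta$ be the $\delta$-neighborhood of $\mathrm{Crit}$. We assume the conditions of [DHL] in the corrected form of [BDM]. The constants are positive, and $\delta$ and $\alpha^*_c<\Lambda^*/(5\ell_c)$ are small, as required there.

**(C1)** If $x,\dots,T^{n-1}x\notin B_\delta$, then $|(T^n)'(x)|\ge\kappa^*\delta^{\ell_{\max}-1}e^{\lambda^*n}$. The power of $\delta$ is omitted if also $x\in TB_\delta$ or $T^nx\in B_\delta$.

**(C2)** If $\ell_c>1$ and $k\ge1$, then $|(T^k)'(Tc)|\ge e^{\Lambda^*k}$ and $\operatorname{dist}(T^kc,\mathrm{Crit})>\delta e^{-\alpha_c^*k}$.

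**(C3)** Some $c^*\in\mathrm{Crit}$ has dense preimages, none of which is another point of $\mathrm{Crit}$.

The map is also assumed nonrenormalizable. In [BDM] this assumption takes the form of the covering property (2.4) of that paper, in terms of which the conditions on the hole are stated. We need only the following part of it.

**(M)** For each nondegenerate interval $\omega$ there is $n\geq1$ such that $T^n\omega=X$ up to finitely many points.

Conditions (C1)–(C3) enter only through the next result.

**Theorem A** ([DHL, Theorem 1 and the paragraph following it]). *There are an interval $Y$, a countable partition $\mathcal Z$ of $Y$ (mod 0) into open intervals, and $R:\mathcal Z\to\{1,2,\dots\}$ with the following properties. On each $Z\in\mathcal Z$, the map $F=T^{R(Z)}$ is a composition of smooth branches and a $C^2$ diffeomorphism onto $Y$. There are constants $\tau_F>1$, $\theta_F<1$ and $C$ such that*
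$$|F'|\ge\tau_F,\qquad\left|\frac{F'(x)}{F'(y)}-1\right|\le C|Fx-Fy|\quad(x,y\in Z),\qquad m(R>n)\le C\theta_F^n .$$

**Theorem 2.4.** *Let $T$ satisfy (C1)–(C3) and (M), and let $L\ge1$. There is $h>0$ such that $(T,H)$ has the convergence property whenever $H$ has at most $L$ components and $m(H)\le h$.*

Thus the placement conditions (B1) and (B2) of [BDM] are not needed.

**Small Hole Limit.** Write $\lambda_H$ and $\varphi_H$ to show the dependence on the hole.

**Theorem 2.5.** *In Theorem 2.4, as $m(H)\to0$ with $L$ fixed, $\lambda_H\to1$ and $\varphi_H$ converges in $L^1$ to the unique invariant probability density of $T$.*

## 3 Convergence Properties on the Tower

In this section $T$ is as in Theorem 2.4, and $H$ is any hole with at most $L$ components, possibly empty. No constant depends on $H$.

### 3.1 The Tower and the Banach Space

Let $h_Z:Y\to Z$ be the inverse branch of $F$, and put $g(Z)=\sup|h_Z'|$. By expansion, the distortion bound holds uniformly for all iterates of $F$. Hence there is $D$ such that every branch of every iterate satisfies
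$$\|h_Z'\|_{BV}\le Dg(Z),\qquad m(Z)\le g(Z)\le Dm(Z).$$
In particular, $\sum_Zg(Z)\kappa^{R(Z)}<\infty$ for $\kappa>1$ close to $1$.

A branch $Z$ of $F^k$ is a concatenation of branches $Z_1,\dots,Z_k$ of $F$, with $R(Z)=\sum R(Z_i)$ and $g(Z)\le\prod g(Z_i)$. So the same series converges for $F^k$, and
$$R(Z)g(Z)\le k\,\tau_F^{-(k-1)}\sup_{Z'\in\mathcal Z}R(Z')g(Z').$$
The right side tends to $0$ as $k\to\infty$. Replacing $F$ by an iterate, we may therefore assume that $\sup_Z(2LR(Z)+2)g(Z)<1/D$.

Fix $\kappa>1$ so close to $1$ that the numbers $(2LR(Z)+2)\kappa^{R(Z)}g(Z)$ are summable and have supremum less than $1/D$. Then choose weights $w(Z)\ge g(Z)$, with $w/g\to\infty$ along $\mathcal Z$ so slowly that
$$W(Z):=(2LR(Z)+2)\kappa^{R(Z)}w(Z)\quad\text{satisfies}\quad\sup_ZW(Z)\le\frac1D,\qquad\sum_ZW(Z)<\infty. \tag{3.1}$$

The tower $\Delta$ is the disjoint union of the cells $Z\times\{\ell\}$, $0\le\ell<R(Z)$, each carrying Lebesgue measure. We identify $Y$ with level $0$. The tower map moves each cell up one level and applies $F$ at the top. Let $A_0$ be its transfer operator. Let $\pi(y,\ell)=T^\ell y$, and let $\pi_*$ be the push-forward of densities. Define
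$$\chi=1_I\circ\pi,\qquad Au=A_0(\chi u),\qquad\Phi u=1_I\,\pi_*u .$$
The operators $A$ and $\Phi$ are positive contractions in $L^1$, and
$$\pi_*A_0=\mathcal L\pi_*,\qquad\Phi A=P\Phi .$$

For a function $v$ on an interval, put
$$V_r(v)=\operatorname{var}v+(2Lr+1)\sup|v|,$$
so that $V_0=\|\cdot\|_{BV}$. Since $\pi$ is monotone on each cell, $\chi$ has variation at most $2L$ there. Consequently, on each cell,
$$V_{r-1}(\chi v)\le V_r(v)\qquad(r\ge1). \tag{3.2}$$
Write $u_{Z,\ell}$ for the restriction of $u$ to a cell. Let $\mathcal B$ be the Banach space with norm
$$\|u\|=\sum_{Z}\sum_{\ell<R(Z)}w(Z)\,\kappa^{R(Z)-\ell}\,V_{R(Z)-\ell}(u_{Z,\ell}).$$

We have $|u|_1\le\|u\|$, and the unit ball of $\mathcal B$ is relatively compact in $L^1$. Indeed, if $\|u\|\le1$, the columns with $w/g>M$ carry mass at most $1/M$, and Helly's theorem applies to the finitely many remaining cells.

### 3.2 Lasota-Yorke Inequality

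**Proposition 3.1.** *There is $K$ such that $\|Au\|\le\kappa^{-1}\|u\|+K|u|_1$ for all $u\in\mathcal B$.*

*Proof.* Choose a finite $\mathcal Z_0\subset\mathcal Z$ with $\sum_{Z\notin\mathcal Z_0}W(Z)\le1/D$, and let $K=\max_{Z\in\mathcal Z_0}W(Z)/m(Z)$. For $v\in BV(Y)$, placed on level $0$, (3.1) gives
$$\|v\|\le\sum_ZW(Z)\Big(\operatorname{var}_Zv+\inf_Z|v|\Big)\le D^{-1}\|v\|_{BV}+K|v|_1. \tag{3.3}$$

Write $\|u\|=S_{\rm top}+S_{\rm rest}$, where $S_{\rm top}$ is the contribution of the cells with $\ell=R(Z)-1$. By (3.2), the positive levels of $Au$ contribute at most $\kappa^{-1}S_{\rm rest}$ to $\|Au\|$. On level $0$, $Au$ equals
$$v=\sum_Z|h_Z'|\cdot(\chi u)_{Z,R(Z)-1}\circ h_Z .$$
By (3.2) again,
$$\|v\|_{BV}\le D\sum_Zg(Z)V_1(u_{Z,R(Z)-1})\le D\kappa^{-1}S_{\rm top}.$$
Now apply (3.3), noting that $|v|_1\le|u|_1$. ∎

Iterating, we obtain
$$\|A^nu\|\le\kappa^{-n}\|u\|+C|u|_1\le C\|u\|\qquad(n\ge0). \tag{3.4}$$

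### 3.3 Spectral Gap

Let $d=\gcd R$. Let $\Delta_d$ be the union of the levels divisible by $d$, and let $\mathcal B_d$ be the space of functions in $\mathcal B$ supported there. It is invariant under $A^d$.

We use Young's theorem [Y, Theorem 1] in the following form. A tower over a full-branched map, with expansion and distortion as in Theorem A and with an integrable return time of greatest common divisor $1$, has an exact invariant probability measure equivalent to $m$. The $d$-th iterate of our tower map, restricted to $\Delta_d$, is such a tower. By exactness,
$$|A_0^{dn}u|_1\to0\qquad\text{for all }u\in L^1(\Delta_d)\text{ with }\textstyle\int u=0. \tag{3.5}$$

Also, $|(A-A_0)u|_1\le\int_H\pi_*|u|\,dm$ for every $u\in L^1(\Delta)$. Hence, for each fixed $n$,
$$|A^nu-A_0^nu|_1\to0\qquad\text{as }m(H)\to0. \tag{3.6}$$
The operators are $L^1$ contractions, so by compactness both limits are uniform over $\|u\|\le1$.

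Let $e\in\mathcal B_d$ be the normalized indicator function of a compact interval in $Y\setminus\mathrm{Crit}$.

**Proposition 3.2.** *For each $\varepsilon\in(0,1/4)$ there are $q\in d\mathbb N$ and $h>0$ with the following property. If $m(H)\le h$, there are a rank one projection $\Pi$ of $\mathcal B_d$ and a real number $\Lambda$ with $|\Lambda-1|<\varepsilon$ such that*
$$\|A^{qn}-\Lambda^n\Pi\|_{\mathcal B_d}\le C2^{-n}\quad(n\ge0),\qquad|\Phi\Pi e-\mathcal L^qe|_1\le\varepsilon .$$

*Proof.* Let $\xi>0$ be small. By (3.5) and (3.6), we can choose first $N\in d\mathbb N$ with $\kappa^{-N}\le\xi$, and then $h$, so that $|A^Nu|_1\le\xi\|u\|$ for all $u\in\mathcal B_d$ of integral zero. Put $q=2N$. For such $u$, (3.4) gives
$$\|A^qu\|\le\kappa^{-N}\|A^Nu\|+C|A^Nu|_1\le C\xi\|u\| .$$

Decrease $h$ so that $|A^qe-A_0^qe|_1\le\xi$ and $\int_H\mathcal L^qe\,dm\le\xi$. Then
$$\Pi_0u=\Big(\int u\Big)\frac{A^qe}{\int A^qe}$$
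is a rank one projection of norm at most $C$. Splitting $u$ into $(\int u)e$ and a function of integral zero, we get $\|A^q-\Pi_0\|\le C\xi$. None of these constants depends on $\xi$ or $q$.

The resolvent of $\Pi_0$ is $(z-1)^{-1}\Pi_0+z^{-1}(1-\Pi_0)$. It is bounded by $C/\varepsilon$ on the set $\{|z|\ge1/2,\ |z-1|\ge\varepsilon\}$. For small $\xi$, the Neumann series shows that the resolvent of $A^q$ exists on this set and differs from that of $\Pi_0$ by at most $C\xi/\varepsilon^2$.

Integration over $|z-1|=\varepsilon$ yields a spectral projection $\Pi$ with $\|\Pi-\Pi_0\|\le C\xi/\varepsilon$. So $\Pi$ has rank one for small $\xi$. Its eigenvalue $\Lambda$ is real, since the spectrum is symmetric under conjugation. Integrating $z^n$ times the resolvent over $|z|=1/2$ gives the first estimate. For the second, $|\Pi e-A_0^qe|_1\le C\xi/\varepsilon$ and $\Phi A_0^qe=1_I\mathcal L^qe$, so it suffices to take $\xi$ small. ∎

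## 4 Applications

### 4.1 General Approach

For both classes of maps we verify the following criterion.

**Proposition 4.1.** *Suppose there are $\lambda>0$, $\sigma\in(0,1)$, a probability density $\varphi$, and a linear functional $c$ with $c(1)>0$, such that*
$$|\lambda^{-n}P^nf-c(f)\varphi|_1\le C\sigma^n\|f\|_{BV}\qquad(f\in BV(X),\ n\ge1). \tag{4.1}$$
*Then $(T,H)$ has the convergence property.*

*Proof.* Taking $f=1$ shows that $P\varphi=\lambda\varphi$, so $\lambda\le1$. It also shows that $|\lambda^{-n}P^nf|_1\le C|f|_\infty$ for all bounded $f$. The measures $\lambda^{-n}m|_{I^n}$ thus have bounded mass, and they converge on Lipschitz functions. Their weak limit is $c(1)\eta$ for a probability measure $\eta$, which is carried by the closure of every $I^n$.

If $f$ is a tent function of height $1$ and width $t$, then (4.1) gives $c(f)\le\lambda^{-n}t+3C\sigma^n$. Letting $t\to0$ and then $n\to\infty$ shows that $\eta$ has no atoms. Each $I^n$ is a finite union of intervals, so it differs from its closure by a finite set. Therefore $\eta(I^\infty)=1$.

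Extend $f\in C^{\bar\alpha}(I)$ to $X$ with the same norm. Linear interpolation at mesh about $t$ approximates $f$ uniformly, within $Ct^{\bar\alpha}|f|_{C^{\bar\alpha}}$, by a function of $BV$ norm at most $Ct^{-1}|f|_{C^{\bar\alpha}}$. Taking $t=\sigma^{n/2}$, we find
$$|\lambda^{-n}P^nf-c(1)\eta(f)\varphi|_1\le C\sigma_1^n|f|_{C^{\bar\alpha}},\qquad\sigma_1=\sigma^{\bar\alpha/2}.$$
When $\eta(f)>0$, integration gives the escape rate in (2.1).

For any nonzero $u\in L^1$ and any $b>0$, we have $\big|u/|u|_1-\varphi\big|_1\le2|u-b\varphi|_1/b$. The distance in (2.1) is therefore at most $\min\{2,CM\sigma_1^n\}$, where $M=|f|_{C^{\bar\alpha}}/\eta(f)\ge1$. Choose $a\in(0,1]$ with $C^a\le2$. The minimum is at most $2^{1-a}(CM\sigma_1^n)^a\le4M\sigma_1^{an}$. ∎

### 4.2 Piecewise Expanding Maps of the Interval

Here all functions are considered on $I$, and constants may depend on $H$. Put $p_n=P^n1$ and $a_n=m(I^n)$.

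An *$n$-cylinder* is a nonempty interval $Z=\bigcap_{i=0}^nT^{-i}J_i$ with $J_i\in\mathcal Q$. It is *full* if $T^nZ=J_n$. By (T1), $T(I^1)=I$ up to finitely many points, so a covering persists once it has occurred. Thus there is $n_1$ such that, on $I$,
$$p_n\ge|T'|_\infty^{-n}\quad(n\ge0),\qquad P^n1_J\ge|T'|_\infty^{-n}\quad(n\ge n_1,\ J\in\mathcal Q). \tag{4.2}$$

**Lemma 4.2.** *For all $n$, we have $a_{n+1}\ge\beta a_n$ and $C^{-1}a_n\le p_n\le Ca_n$. Moreover, there are arbitrarily short full cylinders disjoint from any given finite set.*

*Proof.* Let $b_k\le a_k$ be the total length of the full $k$-cylinders. Let $s_n=\sum_Z\sup_Z|(T^n)'|^{-1}$, summed over all $n$-cylinders. Then
$$a_n\le|p_n|_\infty\le s_n,\qquad a_n-a_{n+1}\le s_n\,m(H)/\tau .$$

Every $0$-cylinder is full. An $n$-cylinder $Z$ contains at most two non-full $(n+1)$-cylinders, because $T^{n+1}Z$ is an interval. So a full $k$-cylinder $Z'$ is the last full ancestor of at most $2^{n-k}$ of the $n$-cylinders. On each of these, $|(T^n)'|^{-1}\le\tau^{k-n}(1+C_3)m(Z')/\gamma$. Hence
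$$s_n\le\frac{1+C_3}{\gamma}\sum_{k=0}^n(2/\tau)^{n-k}b_k. \tag{4.3}$$

Suppose inductively that $a_k\le\beta^{k-n}a_n$ for $k\le n$. Then (4.3) gives
$$s_n\le\frac{(1+C_3)\,\tau}{\gamma(\tau-2/\beta)}\,a_n,$$
and (H2) gives $a_n-a_{n+1}\le\gamma(1-\beta)a_n\le(1-\beta)a_n$. This closes the induction and also proves $p_n\le Ca_n$.

Fix $l$ so large that the terms with $k<n-l$ contribute at most $a_n/2$ to (4.3). Since $s_n\ge a_n$, some $k\in[n-l,n]$ has $b_k\ge C^{-1}a_n$. Some $J\in\mathcal Q$ is the image of full $k$-cylinders of total length at least $b_k/\#\mathcal Q$. By distortion, $p_k\ge C^{-1}a_n$ on $J$. Now (4.2) gives $p_{n+n_1}\ge C^{-1}a_n\ge C^{-1}a_{n+n_1}$ on $I$, and it also covers the finitely many initial times.

Finally, we have just seen that $b_k\ge C^{-1}\beta^k$ for infinitely many $k$. Each $k$-cylinder has length at most $\tau^{-k}$, and $\beta\tau>1$. So the number of full $k$-cylinders is unbounded, which proves the last assertion. ∎

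Fix $\theta\in(\tau^{-\alpha},\beta)$. Let $\mathcal E$ be the set of functions $f=f_1+f_2$ with $\|f_1\|_{BV}+|f_2|_{C^\alpha}\le1$.

**Lemma 4.3.** *For each $\varepsilon>0$ there is a full cylinder $U$ such that, for all $f\in\mathcal E+\mathbb R$ and all $n$,*
$$\operatorname{osc}_UP^nf\le C\theta^n+\varepsilon\sum_{j=1}^n\theta^j|P^{n-j}f|_\infty .$$
*The constant $C$ does not depend on $\varepsilon$.*

*Proof.* Let $S$ be the finite set of endpoints of the intervals $TJ$, $J\in\mathcal Q$. Given a full cylinder $U$, put $\mathcal U_0=\{U\}$. Let $\mathcal U_{j+1}$ consist of the intervals that lie in an element of $\mathcal Q$ and are mapped by $T$ onto a member of $\mathcal U_j$. The members $V$ of $\mathcal U_j$ are disjoint, and their weights $\rho(V)=m(V)/m(U)$ satisfy
$$\rho(V)\le\tau^{-j},\qquad\sum_{V\in\mathcal U_j}\rho(V)\le|p_j|_\infty\le C .$$

For $V\in\mathcal U_j$ and bounded $u$, we have
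$$\operatorname{osc}_VPu\le\sum_{\substack{V'\in\mathcal U_{j+1}\\ TV'=V}}\frac{m(V')}{m(V)}\operatorname{osc}_{V'}u+C\big(m(V)^\alpha+\#(V\cap S)\big)|u|_\infty .$$
Indeed, on a complete preimage $V'$, the factor $1/|T'|$ is within $Cm(V)^\alpha$ of $m(V')/m(V)$. Any other branch either misses $V$ or has an image with an endpoint in $V$. Iterating this inequality gives
$$\operatorname{osc}_UP^nf\le\sum_{V\in\mathcal U_n}\rho(V)\operatorname{osc}_Vf+\sum_{j=0}^{n-1}\varepsilon_j|P^{n-1-j}f|_\infty,$$
where
$$\varepsilon_j=C\,m(U)^\alpha\tau^{-\alpha j}+C\tau^{-j}\,1_{\{U\cap T^jS\ne\emptyset\}} .$$

The first sum is at most $\tau^{-n}+C\tau^{-\alpha n}\le C\theta^n$. Choose $k$ so that $C\tau^{-j}\le\varepsilon\theta^{j+1}/2$ for $j>k$. By Lemma 4.2 we can choose $U$ disjoint from $\bigcup_{j\le k}T^jS$, and so short that $\varepsilon_j\le\varepsilon\theta^{j+1}$ for every $j$. ∎

*Proof of Theorem 2.3.* Let $f\in\mathcal E$. Let $K_n$ be the smallest closed interval containing the essential range of $P^nf/p_n$, and let $\omega_n$ be its length. Since $P$ is positive, $K_{n+1}\subset K_n$.

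*Step 1. Contraction.* Fix $n$, and subtract a constant from $f$ so that $K_n$ is centered at $0$. This changes no $\omega_k$. For $k\le n$ we then have $0\in K_k$, so
$$|P^kf|\le\omega_kp_k\le C\omega_k\beta^{k-n}a_n .$$
Put $\zeta=\theta/\beta<1$. By Lemmas 4.2 and 4.3,
$$\operatorname{osc}_UP^nf\le E_n\inf_Ip_n,\qquad E_n:=C_0\zeta^n+C_0\varepsilon\sum_{j=1}^n\zeta^j\omega_{n-j},$$
with $C_0$ independent of $\varepsilon$. Fix $\varepsilon$, and with it $U$, so that $C_0\varepsilon\sum_{j\ge1}\zeta^{j/2}\le1/4$.

Replacing $f$ by $-f$ if necessary, we have $P^nf\ge-E_np_n$ on $U$. Therefore, on $I$,
$$P^nf+\tfrac12\omega_np_n\ge\big(\tfrac12\omega_n-E_n\big)_+\,p_n1_U .$$
Since $U$ is full, (4.2) and Lemma 4.2 provide $N\ge1$ and $\delta\in(0,1)$, independent of $n$, with $P^N(p_n1_U)\ge\delta p_{n+N}$. Applying $P^N$, we see that the lower endpoint of $K_{n+N}$ exceeds that of $K_n$ by at least $\delta(\omega_n/2-E_n)$. Thus
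$$\omega_{n+N}\le(1-\delta/2)\,\omega_n+\delta E_n. \tag{4.4}$$

Choose $\sigma\in[\zeta^{1/2},1)$ with $\sigma^N\ge1-\delta/8$, and let $M=\max\{8C_0,2\sigma^{-N}\}$. For $k<N$ we have $\omega_k\le2\le M\sigma^k$. If $\omega_k\le M\sigma^k$ for all $k\le n$, then $E_n\le\frac38M\sigma^n$, and (4.4) gives $\omega_{n+N}\le M\sigma^{n+N}$. By induction, $\omega_n\le M\sigma^n$ for all $n$.

*Step 2. The limit.* Let $c_0(f)$ be the common point of the intervals $K_n$. Uniformly on $I$ and over $f\in\mathcal E$,
$$P^nf=\big(c_0(f)+O(\sigma^n)\big)p_n. \tag{4.5}$$
The function $p_1$ is piecewise Hölder, so it is the sum of a step function and a Hölder function. Applying (4.5) to a multiple of $p_1$ gives $p_{n+1}/p_n=\lambda+O(\sigma^n)$ for some constant $\lambda$. By Lemma 4.2, $\lambda\ge\beta$.

The products $\lambda^{-n}p_n=\prod_{k<n}p_{k+1}/(\lambda p_k)$ therefore converge uniformly, at rate $\sigma^n$, to a function bounded away from $0$ and $\infty$. Write this function as $b\varphi$, with $\int\varphi\,dm=1$. Then (4.5) yields (4.1) with $c=bc_0$ and $c(1)=b>0$. ∎

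### 4.3 Collet-Eckmann Maps with Singularities

We return to the notation of Section 3. Functions on $X$ need not lift exactly to $\mathcal B$, but approximate lifts are enough.

**Lemma 4.4.** *There is $p>0$, independent of $H$, with the following property. For $\|f\|_{BV}\le1$ and $t\in(0,1]$, there is $u\in\mathcal B_d$ with $|\pi_*u-f|_1\le Ct$ and $\|u\|\le Ct^{-p}$.*

*Proof.* By (M), $T^nY=X$ up to finitely many points for all large $n$. Fix such an $n_0\in d\mathbb N$. Trimming the branches of $T^{n_0}|_Y$, we obtain a finite union of intervals $Y'\subset Y$ which $T^{n_0}$ maps bijectively onto $X$, up to finitely many points.

For $r\in(0,1]$, let $\psi_r=|T'|\,1_{X\setminus B_r}$ and
$$v=1_{Y'}\cdot(f\circ T^{n_0})\cdot\prod_{j<n_0}\psi_r\circ T^j .$$
By (2.2), $\|\psi_r\|_{BV}\le Cr^{-2}$. Each $T^j$ has finitely many monotone branches, so $\|v\|_{BV}\le Cr^{-2n_0}$.

By the chain rule, $\mathcal L^{n_0}v=f$ except on a subset of $\bigcup_{j=1}^{n_0}T^jB_r$, where it vanishes. The branches of $T$ are $s$-Hölder by (2.2), so this set has measure at most $Cr^{s^{n_0}}$. Choose $r$ with $r^{s^{n_0}}=t$, and put $u=A_0^{n_0}v$. The claim follows from (3.3) and (3.4), with $p=2n_0s^{-n_0}$. ∎

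*Proof of Theorem 2.4.* Put $\vartheta=2^{-1/(p+1)}$, and apply Proposition 3.2 with any $\varepsilon<\min\{1/4,\,1-\vartheta\}$. Then $\Lambda>\vartheta$. The function $\Phi\Pi e$ is the limit of $\Lambda^{-n}P^{qn}\Phi e$, so it is nonnegative. It is nonzero because it is within $\varepsilon$ of a probability density. Let $\varphi=\Phi\Pi e/|\Phi\Pi e|_1$. Since $\Pi$ has rank one, every $\Phi\Pi u$ is a multiple of $\varphi$.

*Step 1. Convergence along multiples of $q$.* Let $\|f\|_{BV}\le1$, and put $f_n=\Lambda^{-n}P^{qn}f$. Given $n\ge1$, take $u$ from Lemma 4.4 with $t=\vartheta^n$. For $k=n$ and $k=n+1$, the identity $\Phi A=P\Phi$ gives
$$|f_k-\Phi\Pi u|_1\le C\Lambda^{-n}\big(t+2^{-n}t^{-p}\big)\le C(\vartheta/\Lambda)^n .$$
So $f_n$ is within $C(\vartheta/\Lambda)^n$ both of $f_{n+1}$ and of the line $\mathbb R\varphi$. It follows that, for a linear functional $c$,
$$|\Lambda^{-n}P^{qn}f-c(f)\varphi|_1\le C(\vartheta/\Lambda)^n\|f\|_{BV}. \tag{4.6}$$
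Here $c(e)=|\Phi\Pi e|_1>0$. Since $e$ is bounded and $P$ is positive, $c(1)>0$.

*Step 2. All times.* The support of $e$ avoids $\mathrm{Crit}$, so $Pe\in BV(X)$. Apply $P$ to the limit (4.6) for $e$, and compare with the limit for $Pe$. This gives $c(e)P\varphi=c(Pe)\varphi$. Hence $P\varphi=\lambda\varphi$ for some $\lambda\ge0$. Also $P^q\varphi=\Lambda\varphi$ by (4.6), so $\lambda^q=\Lambda$. Applying $\lambda^{-j}P^j$ to (4.6), for $0\le j<q$, proves (4.1). ∎

#### 4.3.1 Small hole limit

*Proof of Theorem 2.5.* For $H=\emptyset$, (4.1) holds with $\lambda=1$ and $c(f)=\int f\,dm$. Since $BV$ is dense in $L^1$, $\varphi_\emptyset$ is the unique invariant probability density.

The preceding proof applies with any sufficiently small $\varepsilon$, and by (2.1) the resulting $\lambda_H$ and $\varphi_H$ do not depend on this choice. For $m(H)\le h(\varepsilon)$, it gives
$$1\ge\lambda_H\ge\lambda_H^q>1-\varepsilon,\qquad|\varphi_H-\mathcal L^qe|_1\le2\varepsilon .$$
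These bounds hold for $H=\emptyset$ with the same $q$. Hence $|\varphi_H-\varphi_\emptyset|_1\le4\varepsilon$. ∎
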